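\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Torsion normal subgroups of pro-$p$ groups]
{\boldmath Torsion normal subgroups of pro-$p$ groups of type $FP_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a pro-$p$ group which is an extension of a $p$-adic analytic
group of dimension $q$ by a closed normal subgroup $N$ of exponent $p^e$.
If $H^i(G;\F_p)$ is finite for all $i<2(q+1)p^{e-1}$ then $N$ is finite.
It follows that a soluble pro-$p$ group of type $FP_\infty$ and of finite
torsion-free rank is polycyclic, which answers a question of Kropholler for
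these groups. The main step is an inequality of Golod--Shafarevich type in
higher degrees, obtained from Atiyah's filtration of the character ring.
\end{abstract}

\maketitle

A group has type $FP_m$ if its trivial module has a projective resolution
which is finitely generated in degrees $\leq m$, and type $FP_\infty$ if this
is so for every $m$. For discrete soluble groups the latter condition is very
restrictive. Kropholler showed that it forces the torsion-free rank to be
finite \cite{Kr1}, and then that it also rules out infinite torsion normal
subgroups \cite{Kr2}. The second step can be based on the fact that a
countable locally finite group acts on a tree with finite stabilizers, and so
has rational cohomological dimension at most $1$. An infinite elementary
abelian pro-$p$ group has no such action on a pro-$p$ tree.

\medskip
A pro-$p$ group $G$ has type $FP_m$ exactly when $H^i(G;\F_p)$ is finite for
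$i\leq m$. Kropholler has asked whether every soluble pro-$p$ group of type
$FP_\infty$ is polycyclic, that is, has a finite subnormal series with
procyclic factors. (See Open Question 6.12.1 of \cite{RZ}.) Metabelian groups
were studied by King \cite{Ki} and Kochloukova \cite{Ko}, and the torsion-free
case is treated by Corob Cook \cite{CC}. We settle the opposite case, in which
the torsion-free rank is finite and torsion is the only obstacle. This is the
pro-$p$ counterpart of the second step above. Our method does not reach
groups of infinite torsion-free rank, and so we do not answer the question in
full.

The argument needs neither solubility nor finiteness in all degrees. We show
first that a finite $p$-group $P$ of exponent $p^e$ which needs $d$ generators
satisfies
\[
\binom{d}{j}\leq\sum_{n=1}^{jp^{e-1}}\dim H^{2n-1}(P;\F_p)
\qquad\text{for all } j\geq1,
\]
and that a similar inequality holds for every pro-$p$ group with enough
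elements of order dividing $p^e$. The range of degrees on the right does not
depend on $d$. We deduce that if $N$ is a closed normal subgroup of exponent
$p^e$ in a pro-$p$ group $G$, the quotient $G/N$ is analytic of dimension $q$
and $G$ has type $FP_m$ with $m=2(q+1)p^{e-1}-1$, then $N$ is finite. The
result for soluble groups is a corollary.

\medskip
Subgroups of pro-$p$ groups are closed and homomorphisms are continuous,
unless we say otherwise. We write $\Phi(G)$ for the Frattini subgroup and
$h^i(G)$ for the dimension of $H^i(G;\F_p)$. Throughout, $e\geq1$.
If $U$ is an open subgroup of $G$ then the module coinduced from the trivial
$U$-module $\F_p$ has $[G:U]$ composition factors, all trivial. Hence
Shapiro's Lemma gives
\begin{equation}\label{linear}
h^i(U)\leq[G:U]\,h^i(G).
\end{equation}

If $P$ is a finite group let $R(P)$ be its ring of virtual complex characters
and let $I(P)$ be the ideal of those of degree $0$. Let $F^n(P)$ be the kernel
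of the natural map from $R(P)$ to the complex $K$-theory of the
$(2n-1)$-skeleton of $BP$. The next proposition is due to Atiyah. (See \S\S7
and 8 of \cite{At}, where $F^n(P)$ is written $R_{2n}(P)$. The subquotient in
(ii) is an $E_\infty$ term of the Atiyah--Hirzebruch spectral sequence.)

\begin{proposition}\label{atiyah}
The filtration $I(P)=F^1(P)\supseteq F^2(P)\supseteq\cdots$ has the following
properties.
\begin{enumerate}[\rm(i)]
\item Pulling back along a homomorphism $P'\to P$ carries $F^n(P)$ into
$F^n(P')$.
\item $F^n(P)/F^{n+1}(P)$ is isomorphic to a subquotient of $H^{2n}(P;\Z)$,
and both the subquotient and the isomorphism are natural in $P$.
\item If $P$ is cyclic then $F^n(P)=I(P)^n$. \qed
\end{enumerate}
\end{proposition}

A product of one-dimensional cohomology classes, or of their Bocksteins, may
well be zero. The corresponding product of virtual characters is visible at
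torsion elements, and we shall see that it cannot lie very deep in this
filtration.

\begin{theorem}\label{inequality}
Let $U$ be a pro-$p$ group and $\varphi:U\to\F_p^s$ a homomorphism. Suppose
that each element of $\F_p^s$ is the image of some $g\in U$ with $g^{p^e}=1$.
Then
\[
\binom{s}{j}\leq\sum_{n=1}^{jp^{e-1}}h^{2n-1}(U)
\qquad\text{for all } j\geq1.
\]
\end{theorem}

\begin{proof}
If $B$ is a discrete $p$-primary abelian group let $\rho(B)$ be the dimension
of $\{b\in B\mid pb=0\}$, taken to be $\infty$ if this space is infinite. This
is the supremum of the minimal numbers of generators of the finite subgroups
of $B$. Every finite subgroup of a quotient of $B$ is the image of a finite
subgroup of $B$. Thus $\rho$ does not increase on passing to subgroups or
quotients. It is also subadditive in extensions.

Let $F^n(U)=\varinjlim F^n(U/V)$, where $V$ runs through the open normal
subgroups of $U$. We view the elements of $F^n(U)$ as functions on $U$. Since
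direct limits are exact, Proposition \ref{atiyah} shows that
$F^n(U)/F^{n+1}(U)$ is a subquotient of
$H^{2n}(U;\Z)=\varinjlim H^{2n}(U/V;\Z)$. For $n\geq1$ the latter group is
$p$-primary, and the Bockstein homomorphism maps $H^{2n-1}(U;\F_p)$ onto its
subgroup of elements killed by $p$. Put $M=jp^{e-1}$. Then
$F^1(U)/F^{M+1}(U)$ is $p$-primary and
\begin{equation}\label{upper}
\rho\big(F^1(U)/F^{M+1}(U)\big)\leq\sum_{n=1}^{M}h^{2n-1}(U).
\end{equation}

Let $\zeta$ be a primitive $p^e$th root of unity, and let
$\mathcal{O}=\Z[\zeta]$ and $\mathfrak{p}=(\zeta-1)\mathcal{O}$. Then
$\mathcal{O}/\mathfrak{p}\cong\F_p$, and $\omega=\zeta^{p^{e-1}}$ is a
primitive $p$th root of unity such that
$(\omega-1)\mathcal{O}=\mathfrak{p}^{p^{e-1}}$. An element $g\in U$ with
$g^{p^e}=1$ determines a homomorphism $\Z/p^e\Z\to U$. By parts (i) and (iii)
of Proposition \ref{atiyah}, each $\xi\in F^n(U)$ pulls back to an element of
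$I(\Z/p^e\Z)^n$. The elements of $I(\Z/p^e\Z)$ take their values in
$\mathfrak{p}$, and so $\xi(g)\in\mathfrak{p}^n$.

For each subset $T\subseteq\{1,\dots,s\}$ with $j$ elements choose $g_T\in U$
such that $g_T^{p^e}=1$ and $\varphi(g_T)$ is the characteristic vector of
$T$. By the previous paragraph, $\xi\mapsto(\xi(g_T))_T$ induces an additive
homomorphism
\[
\epsilon:F^1(U)/F^{M+1}(U)\longrightarrow
\bigoplus_T\mathcal{O}/\mathfrak{p}^{M+1}.
\]
Let $\varphi_1,\dots,\varphi_s$ be the coordinates of $\varphi$, and let
$\psi_i$ be the linear character $g\mapsto\omega^{\varphi_i(g)}$. For each
subset $S\subseteq\{1,\dots,s\}$ with $j$ elements let
\[
\xi_S=\prod_{i\in S}(\psi_i-1)\in F^1(U).
\]
If $S\neq T$ then $\psi_i(g_T)=1$ for some $i\in S$, and so $\xi_S(g_T)=0$.
On the other hand, $\xi_S(g_S)=(\omega-1)^j$ generates $\mathfrak{p}^M$.
Therefore the image of $\epsilon$ contains
$\bigoplus_T\mathfrak{p}^M/\mathfrak{p}^{M+1}$, which is elementary abelian of
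rank $\binom{s}{j}$. The theorem now follows from \eqref{upper}.
\end{proof}

The inequality for finite groups stated earlier is the case in which $\varphi$
is the projection of $P$ onto $P/\Phi(P)$. When $e=1$ one can avoid characters
by restricting products of Bocksteins to subgroups of order $p$, as in
Quillen's theory \cite{Qu}. This fails for $e>1$, since all such subgroups may
lie in $\Phi(U)$.

A standard second moment argument shows that the hypothesis of Theorem
\ref{inequality} can be checked by counting.

\begin{lemma}\label{project}
Let $Y$ be a subset of a finite $\F_p$-vector space $W$. If $|Y|>p^{2s}$ then
there is a linear map $\lambda:W\to\F_p^s$ with $\lambda(Y)=\F_p^s$.
\end{lemma}

\begin{proof}
Choose an affine map $\alpha:W\to\F_p^s$ uniformly at random. Its values at
any two distinct points are independent and uniformly distributed. So for each
$b\in\F_p^s$ the number of $y\in Y$ with $\alpha(y)=b$ has mean
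$\nu=p^{-s}|Y|$ and variance at most $\nu$. By Chebyshev's inequality this
number is $0$ with probability at most $1/\nu<p^{-s}$. Hence
$\alpha(Y)=\F_p^s$ for some $\alpha$, and we may take
$\lambda=\alpha-\alpha(0)$.
\end{proof}

We shall use the following facts from Chapters 3, 4 and 8 of \cite{DDMS}.
A pro-$p$ group is $p$-adic analytic if and only if it has finite rank, and
this class is closed under subgroups, quotients and extensions. An analytic
pro-$p$ group of dimension $q$ has a uniform open subgroup $Q$. The subgroup
$Q_n$ generated by the $p^n$th powers in $Q$ is again uniform, with
$[Q:Q_n]=p^{qn}$ and $h^2(Q_n)\leq\binom{q}{2}$.

\begin{theorem}\label{main}
Let $G$ be a pro-$p$ group with a normal subgroup $N$ such that $G/N$ is
analytic of dimension $q$. Suppose that the image of
$\{g\in N\mid g^{p^e}=1\}$ in $N/\Phi(N)$ has positive Haar measure.
If $G$ has type $FP_m$, where $m=2(q+1)p^{e-1}-1$, then $N$ is finitely
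generated.
\end{theorem}

\begin{proof}
Suppose not, so that $D=H^1(N;\F_p)$ is infinite. Let $Q$ be a uniform open
subgroup of $G/N$, of index $c$ say, and let $U_n$ be the preimage of $Q_n$ in
$G$. Then $[G:U_n]=cp^{qn}$, and $U_n$ is finitely generated, since $m\geq1$.

Define submodules of the discrete $Q$-module $D$ by $D_0=0$ and
$D_{k+1}/D_k=(D/D_k)^Q$. A pro-$p$ group has a nonzero fixed vector in every
nonzero discrete module over $\F_p$. Hence either $D_k=D$ or
$D_{k+1}\neq D_k$, and so $\dim D_k\geq k$ for all $k$. If $x\in Q$ then
$x^{p^n}-1=(x-1)^{p^n}$ annihilates $D_{p^n}$. Thus $\dim D^{Q_n}\geq p^n$.

Let $W_n$ be the image of $N$ in $U_n/\Phi(U_n)$. Its dimension $r_n$ is the
rank of the restriction map in the exact sequence
\[
H^1(U_n;\F_p)\longrightarrow D^{Q_n}\longrightarrow H^2(Q_n;\F_p),
\]
and so $r_n\geq p^n-\binom{q}{2}$.

Let $Y_n$ be the image of $\{g\in N\mid g^{p^e}=1\}$ in $W_n$, and let $\mu>0$
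be the normalized Haar measure of the image of this set in $N/\Phi(N)$. Since
$W_n$ is a quotient of $N/\Phi(N)$ we have $|Y_n|\geq\mu p^{r_n}$. Let
$s_n=\lfloor p^n/3\rfloor$. Then $|Y_n|>p^{2s_n}$ for all large $n$. For such
$n$ Lemma \ref{project} gives a linear map on $W_n$ which carries $Y_n$ onto
$\F_p^{s_n}$. On extending it linearly to $U_n/\Phi(U_n)$ we obtain a
homomorphism $U_n\to\F_p^{s_n}$ to which Theorem \ref{inequality} applies.
Taking $j=q+1$ and using \eqref{linear}, we find that
\[
\binom{s_n}{q+1}\leq\sum_{i=1}^{m}h^i(U_n)\leq
cp^{qn}\sum_{i=1}^{m}h^i(G).
\]
The left hand side is asymptotic to a positive multiple of $p^{(q+1)n}$, while
the last sum is finite and independent of $n$. This is a contradiction.
\end{proof}

It would not be enough to assume that $N$ is generated by elements of order
$p$. The free pro-$p$ product of $\Z/p\Z$ and $\Z_p$ has type $FP_\infty$, but
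the normal closure of its first factor is not finitely generated.

\begin{cor}\label{torsion}
Let $G$ be a pro-$p$ group with a torsion normal subgroup $N$ such that $G/N$
is analytic of dimension $q$. If $G$ has type $FP_\infty$ then $N$ is finite
and $G$ is analytic. If the exponent of $N$ divides $p^e$ then it suffices that
$G$ have type $FP_m$, with $m=2(q+1)p^{e-1}-1$.
\end{cor}

\begin{proof}
The compact sets $\{g\in N\mid g^{p^e}=1\}$, for $e\geq1$, cover $N$. So the
image of one of them in $N/\Phi(N)$ has positive measure. (In the second case
we use the given value of $e$.) Hence $N$ is finitely generated, by Theorem
\ref{main}. Compact torsion groups are locally finite, by Zelmanov's theorem
\cite{Ze1}. Thus $N$ has a finite dense subgroup, and so is finite.
\end{proof}

The \emph{torsion-free rank} of a soluble pro-$p$ group is the sum of the
dimensions of the $\Q_p$-vector spaces $A\otimes_{\Z_p}\Q_p$, where $A$ runs
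through the factors of its derived series.

\begin{lemma}\label{structure}
A soluble pro-$p$ group $G$ of finite torsion-free rank has a normal subgroup
$N$ of finite exponent such that $G/N$ is analytic.
\end{lemma}

\begin{proof}
We use induction on the derived length, the trivial group being clear. Let $A$
be the last nontrivial term of the derived series. By induction there is a
normal subgroup $K\geq A$ such that $G/K$ is analytic and $K/A$ has finite
exponent, $p^b$ say.

Choose a subgroup $L\cong\Z_p^k$ of $A$ such that $A/L$ is a torsion group.
A compact abelian torsion group has finite exponent, by Baire's theorem, and
so $A^{p^a}\leq L$ for some $a$. Hence the torsion subgroup $A_0$ of $A$ is the
kernel of the $p^a$th power map, and $A/A_0$ embeds in $L$. In particular,
$A_0$ is closed, normal in $G$ and of finite exponent. It is enough to find
the required subgroup in $G/A_0$, and so we may assume that $A\cong\Z_p^k$.

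Let $C$ be the centralizer of $A$ in $K$. Then $C$ is normal in $G$, and $G/C$
is analytic, since it embeds in $G/K\times GL_k(\Z_p)$. Let $H$ be the abstract
subgroup generated by two elements of $C$. Then $H/(H\cap A)$ is a finitely
generated soluble torsion group, and so is finite. As $H\cap A$ is central in
$H$, the commutator subgroup of $H$ is finite, by Schur's theorem. (See 10.1.4
of \cite{Rob}.) It follows that the elements of finite order in $C$ form an
abstract subgroup $N$ which contains all commutators of elements of $C$. It is
normal in $G$. Since $A$ is torsion-free,
$N=\{x\in C\mid x^{p^b}=1\}$, and so $N$ is closed and has finite exponent.

The quotient $C/N$ is abelian and torsion-free, and so the $p^b$th power map
embeds it in $AN/N\cong\Z_p^k$. Therefore $G/N$ is analytic.
\end{proof}

\begin{cor}\label{soluble}
A soluble pro-$p$ group of type $FP_\infty$ and of finite torsion-free rank is
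polycyclic.
\end{cor}

\begin{proof}
Such a group has finite rank, by Lemma \ref{structure} and Corollary
\ref{torsion}. Hence the factors of its derived series are finitely generated
abelian pro-$p$ groups.
\end{proof}

Zelmanov's theorem is not needed for this corollary, since a finitely generated
soluble pro-$p$ group of finite exponent is plainly finite.

\medskip
The degree $m$ in Corollary \ref{torsion} must be allowed to grow with $q$, as
is shown by metabelian groups of the kind considered in \cite{Ki} and
\cite{Ko}. Given $m$, let $A=\F_p[[t]]$ and let $Q$ be the closed group of
units generated by the $1-t^n$ with $1\leq n\leq2^m$. For $k\leq m$ the
$Q$-coinvariants of the completed tensor power $A^{\widehat\otimes k}$ form the
ring
\[
\F_p[[t_1,\dots,t_k]]\Big/\Big(\prod_i(1-t_i^n)-1\;:\;1\leq n\leq2^m\Big).
\]
If this ring were infinite the relations would have a solution
$(a_1,\dots,a_k)\neq0$ in the maximal ideal of a discrete valuation ring.
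They say that $\sum(-1)^{|S|}a_S^n=0$, where $S$ runs through the nonempty
subsets of $\{1,\dots,k\}$ and $a_S=\prod_{i\in S}a_i$. The product of all the
nonzero $a_i$ occurs just once among the $a_S$, and so this contradicts the
nonvanishing of a Vandermonde determinant. Hence $A^{\widehat\otimes k}$ is
finitely generated over the Noetherian ring $\F_p[[Q]]$. So is $H_k(A;\F_p)$,
which has a finite filtration by subquotients of the
$A^{\widehat\otimes i}$ with $i\leq k$. The Hochschild--Serre spectral sequence
now shows that $A\rtimes Q$ has type $FP_m$, although $A$ is infinite and of
exponent $p$.

\medskip
The case $q=1$ of Corollary \ref{torsion} goes back to Wilson \cite{Wi}. He
proved the Golod--Shafarevich inequality for finitely presentable soluble
pro-$p$ groups, and deduced that normal subgroups with quotient $\Z_p$ are then
finitely generated. By \cite{Ze2} the same holds for groups with no nonabelian
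free pro-$p$ subgroup. For $q=1$ this is stronger than our corollary, since
type $FP_2$ suffices. The device of setting a lower bound for $h^2(U)$, derived
from a normal subgroup, against an upper bound which is linear in $[G:U]$
appears both in \cite{Wi} and in the work of Hillman and Schmidt \cite{HS}.
That $K$-theory detects the torsion elements of an infinite group is familiar
from the work of Adem \cite{Ad} on groups of finite virtual cohomological
dimension.

\medskip
The approach of Corob Cook \cite{CC} is an adaptation of Kropholler's
hierarchies to profinite groups. His central statement, on the nonvanishing of
$H^*(G;\Z_p[[G]])$, is formulated for groups with torsion also, but the
conclusion about rank is drawn there for the torsion-free case. We have made no
use of this work. It assumes type $FP_\infty$ throughout, and gives no
counterpart to Theorem \ref{inequality} or to the bound on the degree in
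Theorem \ref{main}.

\medskip
By Corollary \ref{soluble}, a counterexample to Kropholler's question would
have to have a derived factor of infinite torsion-free rank. Theorem
\ref{inequality} need not say anything about such a group, and what is missing
is a version of it in which a bound on the derived length replaces the bound on
the exponent. Given $j$ and $\ell$, are there $m$ and $c>0$ such that
$h^1(U)+\dots+h^m(U)\geq c\,h^1(U)^j$ for every finitely generated soluble
pro-$p$ group $U$ of derived length at most $\ell$? Wilson's inequality gives
this for $j=2$. If it holds for all $j$ then the proof of Theorem \ref{main},
applied to the first term $N$ of the derived series which is not finitely
generated, answers Kropholler's question in general.

\end{document}
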